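\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}

\newcommand{\Vckm}{V_{\text{CKM}}}
\newcommand{\Vpmns}{V_{\text{PMNS}}}
\newcommand{\delsp}{\delta_{\text{spon}}}

\begin{document}

\title{Spontaneous CP Violating Phase as the CKM and PMNS Phases\\ from Peccei-Quinn Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a generation dependent Peccei-Quinn symmetry can force the spontaneous CP violating phase to be, modulo $\pi$, both a phase of the CKM matrix and the Dirac phase of the PMNS matrix, up to small corrections which we obtain exactly at the tree level. The models are renormalizable and need no ansatz for the Yukawa couplings. Once the phase is taken from quark data, the nine neutrino observables depend on four real parameters. The atmospheric angle, the mass scale and the Majorana phases are therefore predicted along with the Dirac phase $\delta$. One charge assignment gives $\delta=(245.4\pm1.6)^\circ$ and $\sin^2\theta_{23}=0.446\pm0.012$. Another gives $\delta=(203.7\pm0.6)^\circ$ and $\sin^2\theta_{23}=0.498\pm0.012$, both inside the $1\sigma$ ranges of the latest global fits. Both models require normal ordering and $\langle m_{\beta\beta}\rangle=0$.
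\end{abstract}

\maketitle

\section{Introduction}

CP violation in the quark sector is described by one phase in the CKM matrix. The corresponding phase in the PMNS matrix is still poorly known, and in the Standard Model with massive neutrinos the two are unrelated. If CP is broken spontaneously~\cite{Lee}, both may come from a single phase $\delsp$ of the vacuum.

Chen et al.~\cite{Chen} proposed that $\delsp$ is the CKM phase itself, in a multi-Higgs model with Peccei-Quinn (PQ) symmetry~\cite{PQ}. He and Tsai~\cite{HT} extended the proposal to the PMNS phase. In these works the identification does not follow from the symmetries. One has to choose the right-handed rotations and a parametrization of the mixing matrix, and different parametrizations give different physics. The Majorana phases are dropped, and the three lepton mixing angles and the lightest neutrino mass remain free.

Several later works relate the two phases. Kim and Nam~\cite{KN} argued for equality up to a sign in unified models. Alves et al.~\cite{Alves} generated both phases in a two-doublet model with a $Z_2$ symmetry. They obtained $\delta=293^\circ$ or $126^\circ$ after setting four flavor changing parameters to zero by hand. Tanimoto and Yanagida~\cite{TY} carried the phase of a down quark texture over to the leptons and found values near $195^\circ$, $200^\circ$ or $250^\circ$, depending on the texture. The three lepton mixing angles are inputs in the numerical predictions of Refs.~\cite{Alves,TY}. Lepton textures with one vacuum phase have also been studied in connection with leptogenesis~\cite{CJR}.

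In this work the identification follows from CP and PQ symmetry alone. The common phase then also predicts $\theta_{23}$, the neutrino mass scale and the Majorana phases.

We use three known ideas. Sparse quark textures make the Yukawa phase approximately equal to an angle of the unitarity triangle~\cite{AKMS,AFHM}. Abelian symmetries, including the PQ symmetry, can enforce texture zeros~\cite{GJLT,BDMN}. Our neutrino mass matrix has the two-zero texture $A_1$~\cite{FGM,FXZ}, whose seesaw realizations were studied in Ref.~\cite{KKST}. This texture by itself allows a curve in the $(\theta_{23},\delta)$ plane. The new elements here are a symmetry that puts the same vacuum phase in the quark and neutrino matrices, and exact formulas which let the CKM matrix select a point on that curve.

The models contain four Higgs doublets $\phi_n=(\phi_n^0,\phi_n^-)^T$, two complex singlets $S_{1,2}$ and three right-handed neutrinos. This is one doublet and one singlet more than in Ref.~\cite{HT}. The PQ charges $X$ of the scalars and leptons are
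\begin{eqnarray}
&&\phi_{1,2,3,4}:(2,0,-2,1)\;,\quad S_{1,2}:(1,1)\;,\nonumber\\
&&L_L:(4,1,0)\;,\quad l_R:(4,-1,0)\;,\quad N_R:(0,2,-2)\;.
\label{lcharges}
\end{eqnarray}
For the quarks we consider two assignments,
\begin{eqnarray}
\mbox{Model a)}:&&Q_L:(2,0,1)\;,\quad U_R:(3,-2,0)\;,\quad D_R:(0,0,-1)\;,\nonumber\\
\mbox{Model b)}:&&Q_L:(4,0,2)\;,\quad U_R:(0,0,4)\;,\quad D_R:(6,0,0)\;.
\label{qcharges}
\end{eqnarray}
The color anomaly $\sum(2X_Q-X_U-X_D)$ is 6 in Model a) and 2 in Model b), so the axion solves the strong CP problem in both.

We include every renormalizable term allowed by the symmetries. CP invariance makes all coefficients real. The coupling $\overline{Q_L}\phi_nU_R$ is allowed when $X_Q-X_U=X_{\phi_n}$, and $\overline{Q_L}\tilde\phi_nD_R$ is allowed when $X_D-X_Q=X_{\phi_n}$. The same rules hold for $N_R$ and $l_R$, respectively. We write $\langle\phi_n^0\rangle=v_n\varphi_n/\sqrt2$ with $\varphi_n=e^{i\theta_n}$, and define
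\begin{equation}
\delsp=2\theta_2-\theta_1-\theta_3\;.
\label{dsp}
\end{equation}
This phase is invariant under hypercharge and PQ transformations and odd under CP. In the Appendix we show that it can take any CP violating value at the global minimum of the potential.

The mass ordering of the fermions is not fixed by the charges. We work in the open region of Yukawa couplings where the charged leptons in Eq.~(\ref{lcharges}) are ordered as $e,\mu,\tau$, and where the unmixed down-type quark found below is $b$ in Model a) and $d$ in Model b). All relations are derived at the tree level and to leading order in the seesaw expansion.

\section{CP Violating Phase in the Quark Sector}

The charges give the mass matrices
\begin{eqnarray}
\mbox{Model a)}:&&
M_u\sim\begin{pmatrix}0&0&\varphi_1\\0&\varphi_1&\varphi_2\\ \varphi_3&0&\varphi_4\end{pmatrix},\quad
M_d\sim\begin{pmatrix}\varphi_3^*&\varphi_3^*&0\\ \varphi_2^*&\varphi_2^*&0\\0&0&\varphi_3^*\end{pmatrix},\nonumber\\
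\mbox{Model b)}:&&
M_u\sim\begin{pmatrix}0&0&\varphi_2\\ \varphi_2&\varphi_2&0\\ \varphi_1&\varphi_1&\varphi_3\end{pmatrix},\quad
M_d\sim\begin{pmatrix}\varphi_1^*&0&0\\0&\varphi_2^*&\varphi_2^*\\0&\varphi_3^*&\varphi_3^*\end{pmatrix}.
\label{Mq}
\end{eqnarray}
Here $\sim$ means that each entry is an independent real number times the factor shown. To treat both models together, let $k$ label the unmixed down-type quark and $j$ the quark doublet of charge 2. Thus $(k,j)=(3,1)$ in Model a) and $(k,j)=(1,3)$ in Model b).

Each matrix in Eq.~(\ref{Mq}) is a real matrix $\bar M_{u,d}$ multiplied on both sides by diagonal phase matrices. The left phases of rows $(j,2)$ are $(\varphi_1,\varphi_2)$ in $M_u$ and $(\varphi_3^*,\varphi_2^*)$ in $M_d$. The phase of row $k$ can be absorbed in the unmixed quark. Up to rephasing, the CKM matrix is therefore
\begin{equation}
V=O^TPR\;.
\label{OPR}
\end{equation}
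The real orthogonal matrices $O$ and $R$ diagonalize $\bar M_u\bar M_u^T$ and $\bar M_d\bar M_d^T$, and $R$ leaves the index $k$ unmixed. The matrix $P$ is diagonal, with $P_{jj}=e^{i\delsp}$ and the other entries equal to 1.

Define
\begin{equation}
\bar G=(\bar M_u\bar M_u^T)^{-1}\ \ \mbox{in Model a)}\;,\qquad
\bar G=\bar M_u\bar M_u^T\ \ \mbox{in Model b)}\;.
\end{equation}
In Model a) the nonzero entries of $\bar M_u^{-1}$ are 11, 13, 21, 22 and 31, so its second and third columns are orthogonal. In Model b) the first two rows of $\bar M_u$ are orthogonal. In both cases
\begin{equation}
\bar G_{2k}=0\;.
\label{zero}
\end{equation}
In the down quark mass basis this matrix becomes
\begin{equation}
G=R^TP^\dagger\bar GPR=V^\dagger\,\text{diag}(m_u^{\mp2},m_c^{\mp2},m_t^{\mp2})\,V\;,
\label{G}
\end{equation}
with the upper sign for Model a). Let $p,q$ be the two down-type quarks other than $k$. We evaluate the rephasing invariant
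\begin{equation}
I=\frac{(G^2)_{pk}}{G_{pk}}-\frac{(G^2)_{qk}}{G_{qk}}
\end{equation}
from each of the two forms of $G$.

The first form, with Eq.~(\ref{zero}), gives
\begin{equation}
G_{pk}=R_{jp}e^{-i\delsp}\bar G_{jk}\;,\qquad
(G^2)_{pk}=R_{jp}e^{-i\delsp}(\bar G^2)_{jk}+R_{2p}\bar G_{2j}\bar G_{jk}\;.
\label{Gpk}
\end{equation}
Hence
\begin{equation}
I=e^{i\delsp}\,\bar G_{2j}\left(\frac{R_{2p}}{R_{jp}}-\frac{R_{2q}}{R_{jq}}\right),
\label{I1}
\end{equation}
which is a real multiple of $e^{i\delsp}$.

For the second form, let $i$ be the up-type quark with the largest eigenvalue of $G$, and $l$ the one with the smallest. So $(i,l)=(u,t)$ in Model a) and $(t,u)$ in Model b). Adding a multiple of the identity to $G$ does not change $I$, and rescaling $G$ does not change $\arg I$. We may thus take the eigenvalues for $(i,c,l)$ to be $(1,\epsilon,0)$, with
\begin{equation}
\epsilon=\frac{m_c^{\mp2}-m_l^{\mp2}}{m_i^{\mp2}-m_l^{\mp2}}\;.
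\end{equation}
With $z_p=V_{cp}^*V_{ck}/(V_{ip}^*V_{ik})$ we have $G_{pk}=V_{ip}^*V_{ik}(1+\epsilon z_p)$ and $(G^2)_{pk}=V_{ip}^*V_{ik}(1+\epsilon^2z_p)$. These do not vanish, since $z_p$ is not real for a CP violating $V$. It follows that
\begin{equation}
I\propto\frac{z_q-z_p}{(1+\epsilon z_p)(1+\epsilon z_q)}\;,\qquad
z_q-z_p=\pm\frac{V_{ck}V_{lk}\det V^*}{V_{ik}V_{ip}^*V_{iq}^*}\;,
\end{equation}
where we used the unitarity relation $V_{cq}V_{ip}-V_{cp}V_{iq}=\pm V_{lk}^*\det V$. Comparing with Eq.~(\ref{I1}), we obtain
\begin{eqnarray}
\delsp&=&\delta_{ik}-\arg\big[(1+\epsilon z_p)(1+\epsilon z_q)\big]\quad(\text{mod }\pi)\;,
\label{quark}\\
\delta_{ik}&=&\arg\frac{V_{ip}V_{iq}V_{ck}V_{lk}}{V_{ik}\det V}\;.\nonumber
\end{eqnarray}
Only observables appear on the right. The phase $\delta_{ub}$ is the phase of the standard (PDG) parametrization. The phase $\delta_{td}$ is its analog with the generations taken in reverse order. Invariant expressions of this kind, and the use of inverse mass matrices for CP phases, are due to Yang~\cite{Yang}.

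The textures impose no other condition on quark data. Given any masses and any CP violating $V$, form $G$ and rephase it so that $G_{pk}$ and $G_{qk}$ are real. A real rotation of $p,q$ then produces the zero of Eq.~(\ref{zero}), and $P$ removes the one remaining phase. Cholesky factorization in the order $k,2,j$ writes the resulting positive matrix as $\bar G=\sum_{n=1}^3x_nx_n^T$. The real vectors $x_n$ have supports $\{k,j\}$, $\{2,j\}$ and $\{j\}$. They can be used as the rows of $\bar M_u^{-1}$ in Model a), or as the columns of $\bar M_u$ in Model b). Finally one takes $\bar M_d=R\,\text{diag}(m_d,m_s,m_b)$.

For numerical values we use the CKM fit of Ref.~\cite{PDG}, with $s_{12}=0.22501$, $s_{23}=0.04183$, $s_{13}=0.003732$ and $\delta_{ub}=(65.7\pm1.5)^\circ$. We take $m_u/m_c\simeq2.0\times10^{-3}$ and $m_c/m_t\simeq3.7\times10^{-3}$ at $M_Z$~\cite{HZ}.

In Model a), $\epsilon<m_u^2/m_c^2$, $|z_s|\simeq48.5$ and $|z_d|\simeq2.6$. Since $|\arg(1+x)|\le\arcsin|x|$, the correction in Eq.~(\ref{quark}) is at most $0.012^\circ$. In Model b), $\delta_{td}=23.8^\circ$, which equals the sum $\beta+\beta_s$ of unitarity triangle angles to within $0.01^\circ$. Here $\epsilon z_s\simeq0.0085\,e^{i\,23.8^\circ}$ and $\epsilon z_b$ is negligible, so the correction is $0.2^\circ$. Modulo $180^\circ$,
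\begin{equation}
\mbox{Model a)}:\ \delsp=(65.7\pm1.5)^\circ\;,\qquad
\mbox{Model b)}:\ \delsp=(23.6\pm0.5)^\circ\;.
\label{values}
\end{equation}
The charges have thus replaced the choice of parametrization that was needed in Refs.~\cite{Chen,HT}.

\section{CP Violating Phase in the Lepton Sector}

The charges in Eq.~(\ref{lcharges}) make the charged lepton mass matrix diagonal. All $N_R$ have even charge, so they do not couple to $S_{1,2}$ and have real bare masses. The Dirac and Majorana mass matrices are
\begin{equation}
M_D\sim\begin{pmatrix}0&\varphi_1&0\\ \varphi_4&0&0\\ \varphi_2&\varphi_3&\varphi_1\end{pmatrix},\qquad
M_R=\begin{pmatrix}M_1&0&0\\0&0&M_2\\0&M_2&0\end{pmatrix}.
\end{equation}
The light neutrinos are described by
\begin{equation}
\kappa=M_DM_R^{-1}M_D^T=-\Vpmns\,\text{diag}(m_1,m_2,m_3)\,\Vpmns^T\;.
\end{equation}
Writing $D_{\alpha n}$ for the entries of $M_D$, we find $\kappa_{ee}=\kappa_{e\mu}=0$ and
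\begin{equation}
\kappa_{e\tau}=\frac{D_{e2}D_{\tau3}}{M_2}\;,\quad
\kappa_{\mu\mu}=\frac{D_{\mu1}^2}{M_1}\;,\quad
\kappa_{\mu\tau}=\frac{D_{\mu1}D_{\tau1}}{M_1}\;,\quad
\kappa_{\tau\tau}=\frac{D_{\tau1}^2}{M_1}+\frac{2D_{\tau2}D_{\tau3}}{M_2}\;.
\end{equation}
The phases of the first three entries can be removed by rephasing the leptons. What remains is the invariant
\begin{equation}
Z\equiv\frac{\kappa_{\mu\mu}\kappa_{\tau\tau}}{\kappa_{\mu\tau}^2}-1
=\frac{2M_1D_{\tau2}D_{\tau3}}{M_2D_{\tau1}^2}=r\,e^{-i\delsp}\;,
\label{Z}
\end{equation}
with $r$ real. This is the step that links the two sectors. The doublet $L_\tau$ couples to the three right-handed neutrinos through $\phi_2$, $\phi_3$ and $\phi_1$, and these enter $Z$ in exactly the combination of Eq.~(\ref{dsp}). The four real numbers $|\kappa_{e\tau}|$, $|\kappa_{\mu\mu}|$, $|\kappa_{\mu\tau}|$ and $r$ are arbitrary, and they are the only other parameters of $\kappa$.

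From now on $\theta_{ij}$ and $\delta$ refer to the lepton sector. We write $\Vpmns=U\,\text{diag}(1,e^{i\sigma_1},e^{i\sigma_2})$, with $U$ in the standard parametrization, and abbreviate
\begin{eqnarray}
&&t=\tan\theta_{23}\;,\qquad \omega=s_{12}c_{12}\;,\qquad
\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}\;,\nonumber\\
&&\rho=\Delta m^2_{21}/\Delta m^2_{ee}\;,\qquad A=\cos2\theta_{12}+\rho\,\omega^2\;.
\end{eqnarray}

\subsection{Identification of the Dirac phase}

The phase of $Z$ can be expressed through oscillation parameters alone. The matrix $H=\kappa\kappa^\dagger=U\,\text{diag}(m_i^2)\,U^\dagger$ has
\begin{eqnarray}
&&H_{e\mu}=\kappa_{e\tau}\kappa_{\mu\tau}^*\;,\qquad
H_{\tau e}=\kappa_{\tau\tau}\kappa_{e\tau}^*\;,\qquad
H_{\mu\tau}=\kappa_{\mu\mu}\kappa_{\mu\tau}^*+\kappa_{\mu\tau}\kappa_{\tau\tau}^*\;,\nonumber\\
&&H_{\tau\tau}-H_{ee}=|\kappa_{\mu\tau}|^2+|\kappa_{\tau\tau}|^2\;.
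\end{eqnarray}
Multiplying out, one obtains
\begin{equation}
|\kappa_{e\tau}|^2|\kappa_{\mu\tau}|^4Z
=H_{e\mu}\big[H_{\mu\tau}H_{\tau e}-H_{\mu e}(H_{\tau\tau}-H_{ee})\big]
=H_{e\mu}K_{\mu e}\;,
\label{HK}
\end{equation}
where $K$ is the adjugate of the matrix $H-H_{ee}\mathbf{1}$.

In the standard parametrization $H-H_{ee}\mathbf{1}=\Delta m^2_{ee}\,WhW^\dagger$, with $W=R_{23}(\theta_{23})\,\text{diag}(1,1,e^{i\delta})$ and
\begin{equation}
h=\begin{pmatrix}
0&\rho\,\omega c_{13}&s_{13}c_{13}\\
\rho\,\omega c_{13}&\rho\cos2\theta_{12}-s_{13}^2&-\rho\,\omega s_{13}\\
s_{13}c_{13}&-\rho\,\omega s_{13}&\cos2\theta_{13}
\end{pmatrix}.
\end{equation}
The required entries of the adjugate of $h$ are
\begin{equation}
(\text{adj}\,h)_{21}=-\rho\,\omega c_{13}^3\;,\qquad
(\text{adj}\,h)_{31}=s_{13}c_{13}(s_{13}^2-\rho A)\;.
\end{equation}
Therefore
\begin{eqnarray}
H_{e\mu}&=&\Delta m^2_{ee}\,s_{23}s_{13}c_{13}\,e^{-i\delta}(1+\xi e^{i\delta})\;,\nonumber\\
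K_{\mu e}&=&-(\Delta m^2_{ee})^2\,c_{23}\,\rho\,\omega c_{13}^3\,(1-\xi'e^{i\delta})\;,
\end{eqnarray}
where
\begin{equation}
\xi=\frac{\rho\,\omega}{s_{13}\,t}\;,\qquad
\xi'=\frac{s_{13}(s_{13}^2-\rho A)}{\rho\,\omega c_{13}^2}\;t\;.
\end{equation}
Inserting these in Eq.~(\ref{HK}) and comparing with Eq.~(\ref{Z}) gives
\begin{equation}
\delsp=\delta-\arg\big[(1+\xi e^{i\delta})(1-\xi'e^{i\delta})\big]\quad(\text{mod }\pi)\;.
\label{lepton}
\end{equation}
Equations (\ref{quark}) and (\ref{lepton}) are our main result. Eliminating $\delsp$ between them leaves an exact relation among quark and lepton observables, in which no Yukawa coupling, VEV or heavy mass appears. For the measured parameters $\xi$ and $\xi'$ are both near $0.1$, and their effects almost cancel.

\subsection{Atmospheric angle, masses and Majorana phases}

We next recall the consequences of the two zeros~\cite{FGM,FXZ}, in a form suited to Eq.~(\ref{lepton}). Write $\kappa=U\,\text{diag}(\lambda_i)\,U^T$, with $|\lambda_i|=m_i$. The first row of $\kappa$ is $(0,0,\kappa_{e\tau})$, so unitarity of $U$ gives
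\begin{equation}
\lambda_i=\kappa_{e\tau}\,U_{\tau i}^*/U_{ei}\;.
\label{lambda}
\end{equation}
This fixes the masses, and also the Majorana phases through $2\sigma_1=\arg(\lambda_2/\lambda_1)$ and $2\sigma_2=\arg(\lambda_3/\lambda_1)$. Taking moduli,
\begin{eqnarray}
\Delta m^2_{21}&=&\frac{|\kappa_{e\tau}|^2c_{23}^2}{c_{13}^2\,\omega^2}\,\big(t^2\cos2\theta_{12}+2\omega s_{13}t\cos\delta\big)\;,\nonumber\\
\Delta m^2_{ee}&=&\frac{|\kappa_{e\tau}|^2c_{23}^2}{s_{13}^2c_{13}^2}\,\big(\cos2\theta_{13}-s_{13}^2t^2\big)\;.
\label{split}
\end{eqnarray}
The second line is positive for $\theta_{23}<81^\circ$, so the ordering is normal. The ratio of the two lines gives
\begin{equation}
A\,t^2+2\omega s_{13}\,t\cos\delta=\rho\,\omega^2\cos2\theta_{13}/s_{13}^2\;.
\label{curve}
\end{equation}

Equations (\ref{lepton}) and (\ref{curve}) are two conditions on $t$ and $\delta$. They are also sufficient. Given a solution, Eqs.~(\ref{lambda}) and (\ref{split}) define a matrix $\kappa$ with the two zeros and the given mass splittings. By Eq.~(\ref{HK}) its invariant $Z$ has the form (\ref{Z}), so it is produced by real Yukawa couplings.

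We take four inputs from NuFit 7.0~\cite{NuFit}, for normal ordering in the variant ``with ATM-IC23'' and with symmetrized errors:
\begin{eqnarray}
&&s_{12}^2=0.3039\pm0.0055\;,\qquad \Delta m^2_{21}=(7.451\pm0.070)\times10^{-5}\,\text{eV}^2\;,\nonumber\\
&&s_{13}^2=0.02240\pm0.00055\;,\qquad \Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}\,\text{eV}^2\;.
\end{eqnarray}
At the central values, $\rho=0.029907$, $\xi=0.09191/t$, $\xi'=0.11665\,t$ and $\xi\xi'=0.01072$. With $y=\cos\delta$ and $\eta=\xi-\xi'$, the two conditions become
\begin{equation}
y=\frac{1.9596}{t}-2.8947\,t\;,\qquad
\cot\delsp=\frac{(1-\xi\xi')\,y+\eta}{(1+\xi\xi')\sin\delta}\;.
\label{num}
\end{equation}

These equations have exactly one solution for each sign of $\sin\delta$. As $y$ rises from $-1$ to $1$, the first equation makes $t$ fall from $1.013$ to $0.668$. Hence $\eta$ rises from $-0.028$ to $0.060$. The function $f(y)=[(1-\xi\xi')y+\eta]/\sqrt{1-y^2}$ then satisfies
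\begin{equation}
(1-y^2)^{3/2}f'(y)=1-\xi\xi'+(1-y^2)\frac{d\eta}{dy}+y\eta>0.9\;.
\end{equation}
So $f$ increases from $-\infty$ to $+\infty$ and takes each value once. The same range of $\eta$ bounds the correction in Eq.~(\ref{lepton}) by $\arcsin(|\eta|+\xi\xi')<4.1^\circ$, whatever the vacuum phase.

The solution with $\sin\delta>0$ has $s_{23}^2=0.365$ in Model a) and $0.316$ in Model b). Both are far below the $3\sigma$ range $0.441$--$0.581$~\cite{NuFit}. The data on $\theta_{23}$ therefore remove the ambiguity modulo $\pi$ and require $\sin\delta<0$. The surviving solutions are listed in Table~\ref{tab}, and can be checked by substitution in Eq.~(\ref{num}). They have $t=0.8979$ in Model a) and $t=0.9960$ in Model b).

\begin{table}[h]
\caption{Predictions from $\delsp$ and the four inputs. Errors on $\delta$ and $s_{23}^2$ are propagated linearly, neglecting correlations. The error on $s_{23}^2$ comes mostly from $s_{12}^2$. The other entries are central values.}
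\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Model a) & Model b)\\ \hline
$\delta$ & $(245.4\pm1.6)^\circ$ & $(203.7\pm0.6)^\circ$\\
$\sin^2\theta_{23}$ & $0.446\pm0.012$ & $0.498\pm0.012$\\
Jarlskog parameter $J$ & $-0.0304$ & $-0.0135$\\
$(m_1,m_2,m_3)$ in meV & $(5.2,\,10.1,\,50.4)$ & $(6.2,\,10.6,\,50.5)$\\
$(2\sigma_1,2\sigma_2)$ & $(198^\circ,\,257^\circ)$ & $(187^\circ,\,208^\circ)$\\
$\langle m_{\nu_e}\rangle=|\kappa_{e\tau}|$ in meV & $10.3$ & $10.8$\\
$\langle m_{\beta\beta}\rangle=|\kappa_{ee}|$ & $0$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

At these solutions $\delta-180^\circ$ differs from $\delsp$ by only $0.3^\circ$ and $0.1^\circ$. As a check on Eq.~(\ref{lepton}), rebuilding $\kappa$ from Eq.~(\ref{lambda}) in Model b) gives $Z=0.510-0.223\,i$, whose phase is $-23.6^\circ$.

\subsection{Comparison with data}

Neither $\theta_{23}$ nor $\delta$ was used as a numerical input. NuFit 7.0 finds $s_{23}^2=0.480^{+0.076}_{-0.015}$ and $\delta=(207^{+24}_{-38})^\circ$~\cite{NuFit}. Capozzi et al.~\cite{Bari} find the $1\sigma$ ranges $0.470$--$0.538$ and $189^\circ$--$242^\circ$.

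Model b) lies inside the $1\sigma$ ranges of both fits for both quantities. Model a) realizes the identification with the PDG phase considered in Ref.~\cite{HT}, shifted by $180^\circ$. It is $1.8\sigma$ below the NuFit value of $s_{23}^2$ and $1.6\sigma$ above that of $\delta$. We have not made a joint fit. The agreement of Model b) also involves a discrete choice of which CKM phase the charges select, and should be weighed accordingly.

Two other mass orderings deserve comment. If the unmixed quark in Model a) is $d$, Eq.~(\ref{quark}) gives the phase $\delta_{ud}$ of the original Kobayashi-Maskawa parametrization, which is the other case studied in Ref.~\cite{HT}. This phase is close to $90^\circ$ modulo $\pi$. Equation (\ref{num}) then gives $s_{23}^2\simeq0.40$, below the allowed range. Interchanging $\mu$ and $\tau$ instead maps the solutions in Table~\ref{tab} to $(1-s_{23}^2,\ \delta-180^\circ)$. The resulting phases, $65^\circ$ and $24^\circ$, lie outside the $3\sigma$ range $128^\circ$--$366^\circ$ that NuFit obtains with all atmospheric data.

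The sum of the neutrino masses is $66$ meV in Model a) and $67$ meV in Model b). This is marginally above the $95\%$ bound of $64$ meV obtained by DESI in $\Lambda$CDM, and well below the bound with evolving dark energy~\cite{DESI}.

The relations arise at a high scale. Below that scale, one-loop Standard Model running multiplies $\kappa$ on both sides by a real diagonal matrix~\cite{FXZ}. This leaves the two zeros and $Z$ unchanged, so Eqs.~(\ref{lepton}) and (\ref{curve}) apply to the low energy parameters. The angles of the CKM unitarity triangle hardly run~\cite{AFHM}. We have not computed loop corrections involving the heavy fields, and they are not included in the quoted errors.

\section{Neutral Higgs and Axion Couplings}

Each charged lepton couples to one doublet, diagonally in flavor. The decays $\mu\to ee\bar e$ and $\tau\to l_1l_2\bar l_3$ are therefore absent at the tree level. The quarks do have flavor changing Higgs couplings. However, the singlets break CP at the PQ scale, so three doublets can have masses of that order while $\delsp$ stays fixed. This is the decoupling mechanism of Ref.~\cite{BM}, and it makes their effects negligible.

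The axion $a$ remains light. It couples as $(\partial_\mu a/v_{\text{PQ}})\,\bar\psi\gamma^\mu X\psi$, where $v_{\text{PQ}}^2=2|\langle S_1\rangle|^2+2|\langle S_2\rangle|^2$. The two right-handed down-type quarks that mix have equal charges. The only off-diagonal coupling in the down sector is thus left-handed, with $|X_{pq}|=2|R_{jp}R_{jq}|$. By Eq.~(\ref{Gpk}), $|R_{jp}/R_{jq}|=|G_{pk}/G_{qk}|\simeq|V_{ip}/V_{iq}|$. Hence
\begin{eqnarray}
\mbox{Model a)}:&&|X_{ds}|\simeq2|V_{ud}V_{us}|=0.44\;,\qquad X_{db}=X_{sb}=0\;,\nonumber\\
\mbox{Model b)}:&&|X_{sb}|\simeq2|V_{ts}V_{tb}|=0.082\;,\qquad X_{ds}=X_{db}=0\;.
\end{eqnarray}
In Model a), the limit $2v_{\text{PQ}}/|X_{ds}|>6.8\times10^{11}$ GeV from $K^+\to\pi^+a$~\cite{Cam} requires $v_{\text{PQ}}>1.5\times10^{11}$ GeV. In Model b) this decay is absent at the tree level. Its observation would give a second way to distinguish the models.

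\section{Conclusion}

We have constructed renormalizable models in which CP and PQ symmetry identify the spontaneous CP violating phase with a CKM phase and with the PMNS Dirac phase. The identification holds modulo $\pi$, with the tree-level corrections given exactly by Eqs.~(\ref{quark}) and (\ref{lepton}). It needs no assumption on the Yukawa couplings beyond the ordering of the masses. The values of $\delsp$ and of the charged fermion masses remain inputs.

The CKM phase and four neutrino measurements then determine the other five neutrino parameters. Model b) gives $\delta\simeq180^\circ+\beta+\beta_s$ and nearly maximal atmospheric mixing, in agreement with present data. Model a) gives $\delta\simeq180^\circ+\delta_{ub}$ and the lower octant. Precise measurements of $\theta_{23}$ and $\delta$ provide two independent tests of each. Inverted ordering, or an observation of neutrinoless double beta decay at planned sensitivities, would exclude both.

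\appendix
\section{}

We show here that the required vacuum exists. Consider
\begin{eqnarray}
{\cal V}_0&=&\lambda_a\big(|S_1|^2-v_s^2\big)^2
+\lambda_b\big|S_1^2-2\cos\delta_0\,S_1S_2+S_2^2\big|^2
+\lambda_c\Big(\sum_n\phi_n^\dagger\phi_n-\frac{v^2}{2}\Big)^2\nonumber\\
&&+\,|m\phi_4-a_4S_1\phi_2|^2+|m\phi_1-a_1S_2\phi_4|^2+|S_1\phi_3-a_3S_1^*\phi_2|^2\;.
\end{eqnarray}
All parameters are real and nonzero, with $\lambda_{a,b,c}>0$ and $0<\delta_0<\pi$. Each term is renormalizable and invariant under CP and PQ transformations.

The potential is a sum of squares, so its zeros are its global minima. They are given by $|S_1|=v_s$, $S_2=e^{\pm i\delta_0}S_1$ and
\begin{equation}
\phi_4=\frac{a_4S_1}{m}\,\phi_2\;,\qquad
\phi_1=\frac{a_1a_4S_1S_2}{m^2}\,\phi_2\;,\qquad
\phi_3=a_3\frac{S_1^*}{S_1}\,\phi_2\;,
\end{equation}
with the norm of $\phi_2$ fixed by the third term. The doublets are parallel, so electric charge is conserved. The three ratios $v_n/v_2$ can be chosen freely through $a_{1,3,4}$. For $a_1a_3a_4>0$,
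\begin{equation}
\delsp=-\arg(S_2/S_1)=\mp\delta_0\;.
\end{equation}
The minima form two orbits of the gauge and PQ symmetries, exchanged by CP. The breaking is assumed to occur before inflation, so that domain walls are removed.

The six conditions can be solved in turn for $|S_1|$, $S_2$, $\phi_4$, $\phi_1$, $\phi_3$ and $|\phi_2|$, each with a nonzero derivative. The Hessian is therefore positive in all directions transverse to the orbits. The quartic part of ${\cal V}_0$ is also positive definite. By the implicit function theorem, a sufficiently small change of all allowed couplings leaves two nearby orbits as the global minima. The same theorem applied to the neutral fields alone shows that these still conserve charge. The vacuum thus occurs in an open region of the general potential.

Finally, take $m\sim v_s\gg v$, which is the usual tuning of the electroweak scale in an invisible axion model. For $v\to0$, the last three terms give a doublet mass matrix of rank three. The first two terms give masses to three of the four real singlet fields. All these masses are of order $v_s$. Only one doublet and the axion stay light, for any value of $\delsp$.

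\end{document}
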